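\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\RR{\mathbb{R}^d}
\def\Sc{\mathcal S}
\def\Cc{\mathcal C}
\def\Nn{\mathcal N}
\def\la{\langle}
\def\ra{\rangle}
\def\Op{\mathfrak{Op}}
\def\re{{\rm Re}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Critical Orders for the $L^p$ and Hardy Space Continuity of Magnetic Pseudodifferential Operators with Regular and with Unbounded Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the orders $m$ for which the magnetic Weyl quantization sends the class $S^m_{\rho,\delta}$ into the bounded operators on $L^p$. For fields which are bounded together with all their derivatives, we prove continuity at the critical order $-d(1-\rho)|1/p-1/2|$ for all $0\le\rho\le1$ and $0<p\le\infty$, using gauge covariant Hardy and $bmo$ spaces when $p\le1$ or $p=\infty$. This answers questions of Nielsen, Peluso and Thorn, who treated $\rho>0$ and $1<p<\infty$. Their equivalence between magnetic and non-magnetic continuity extends to Hardy spaces, but it is false for $\rho=0$. In addition, if the field is allowed to grow, however slowly, the exact condition becomes $m<-d(1-\rho)/2$ for every $p\in[1,\infty]$, including $p=2$. This follows from an explicit formula for the supremum, over all magnetic fields, of the quadratic form of a quantized multiplier.
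\end{abstract}

\section{Introduction}

Let us begin with the operators to be studied. The dimension is $d\ge2$. We write $BC^\infty$ for the smooth functions whose derivatives of all orders $\ge0$ are bounded, and $C^\infty_{\rm pol}$ for those whose derivatives are polynomially bounded. The vector potential $A=\sum_jA_jdx_j$ is always real. We shall impose one of the following two conditions.
\begin{description}
\item[Hypothesis (i):] $A_j\in C^\infty_{\rm pol}(\RR)$ for $1\le j\le d$.
\item[Hypothesis (ii):] (i) holds and the components of the field $B=dA$ belong to $BC^\infty(\RR)$.
\end{description}
Fields as in (ii) are called {\it regular}. Under (i), the gauge covariant quantization of \cite{MP,KO} assigns to a symbol $a$ the operator
\begin{equation}\label{op}
[\Op^A(a)u](x):=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi}\,\Lambda^A(x,y)\,a\Big(\frac{x+y}{2},\xi\Big)u(y)\,dy\,d\xi,
\end{equation}
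where
$$
\Lambda^A(x,y):=\exp\Big(-i\int_{[x,y]}A\Big).
$$
For $A=0$ this is the Weyl quantization. The symbols are taken in H\"ormander's classes $S^m_{\rho,\delta}$, defined by $|\partial_x^\mu\partial_\xi^\nu a|\le C_{\mu\nu}\la\xi\ra^{m-\rho|\nu|+\delta|\mu|}$, with $\la\xi\ra:=(1+|\xi|^2)^{1/2}$. Their type is subject to
\begin{description}
\item[Hypothesis (iii):] $0\le\delta\le\rho\le1$ and $\delta<1$.
\end{description}

In the absence of a field, continuity is governed by the critical order
\begin{equation}\label{mp}
m_p\equiv m_p(\rho):=-d(1-\rho)\Big|\frac1p-\frac12\Big|
\end{equation}
(see \cite{F,CM,Mi,PS}). For regular fields, the $L^2$ theorem is due to Iftimie, M\u antoiu and Purice \cite{IMP}; other proofs were given in \cite{CGSS,CHP}. Recently Nielsen, Peluso and Thorn \cite{NPT} showed that for $\rho>0$ and $1\le p\le\infty$ the operator $\Op^A(a)$ is bounded on $L^p$ if and only if $\Op^0(a)$ is. They deduced continuity at the order $m_p$ for $\rho>0$ and $1<p<\infty$. Their proof estimates the kernel pointwise away from the diagonal, which is impossible when $\rho=0$. In Section 6 of \cite{NPT} they leave open the case $\rho=0$, the estimates in $BMO$ and in Hardy spaces, including $p<1$, and the extension to Fourier integral operators.

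The ordinary endpoint spaces are not gauge covariant, and the estimate from $L^\infty$ to $BMO$ is in fact false for constant fields (Remark \ref{bmo}). We replace them as follows. Let $X^p$ be Goldberg's local Hardy space $h^p(\RR)$ if $0<p\le1$, the space $L^p(\RR)$ if $1<p<\infty$, and $bmo(\RR)$ if $p=\infty$. Fix a nonnegative $\chi\in C_0^\infty((-1,1)^d)$ whose translates $\chi_\alpha:=\chi(\cdot-\alpha)$, $\alpha\in\Z^d$, have sum $1$. Set $e^A_\alpha(x):=\Lambda^A(x,\alpha)$. Then $X^p_A$ is the space of all $f\in\Sc'(\RR)$ for which
\begin{equation}\label{space}
\|f\|_{X^p_A}:=\Big\|\Big(\|\chi_\alpha\,\overline{e^A_\alpha}\,f\|_{X^p}\Big)_{\alpha\in\Z^d}\Big\|_{\ell^p}<\infty .
\end{equation}
One has $X^p_0=X^p$, and $X^p_A=L^p$ for $1<p<\infty$. For constant fields, a Hardy space based on the same local change of gauge goes back to \cite{MPR}.

\begin{theorem}\label{main}
Assume (ii) and (iii).

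(a) If $0<p\le\infty$ and $m\le m_p$, then $\Op^A(a)$ is bounded on $X^p_A$ for every $a\in S^m_{\rho,\delta}$.

(b) If $1<p<\infty$ and $\Op^A(a)$ is bounded on $L^p$ for every $a\in S^m_{\rho,\delta}$, then $m\le m_p$.
\end{theorem}

In particular, the symbols in $S^{-d|1/p-1/2|}_{0,0}$ give bounded operators on $L^p$ for $1<p<\infty$. The same proof yields the magnetic version of the Seeger--Sogge--Stein theorem (Corollary \ref{fio}).

For an individual symbol, the case $\rho=0$ differs from all the others.

\begin{theorem}\label{equiv}
(a) Assume (ii), (iii) and $\rho>0$. Let $0<p\le\infty$, $m\in\R$ and $a\in S^m_{\rho,\delta}$. Then $\Op^A(a)$ is bounded on $X^p_A$ if and only if $\Op^0(a)$ is bounded on $X^p$.

(b) Assume (ii), with $B$ constant and nonzero. Let $1<p<\infty$ and $m>m_p(0)$. There exists $a\in S^m_{0,0}$, independent of $x$, such that $\Op^0(a)$ is bounded on $L^p$ while $\Op^A(a)$ is not.
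\end{theorem}

Our other aim is to treat the whole class (i), for which the calculus of \cite{MP} was built. If $A$ is a polynomial, the theorem of Ricci and Stein \cite{RS} shows that a Calder\'on--Zygmund kernel multiplied by $\Lambda^A$ still defines a bounded operator on $L^p$, $1<p<\infty$. One might therefore expect a slow growth of the field to be harmless. This is not so, even on $L^2$ and for $S^0_{1,0}$.

\begin{theorem}\label{growth}
Assume (iii).

(a) If $m<-d(1-\rho)/2$ and $a\in S^m_{\rho,\delta}$, then $\Op^A(a)$ is bounded on $L^p$, uniformly with respect to $p\in[1,\infty]$ and to all $A$ satisfying (i).

(b) Let $m=-d(1-\rho)/2$, and let $W:[0,\infty)\to[1,\infty)$ increase to infinity. There exist $a\in S^m_{\rho,0}$, independent of $x$, and $A$ satisfying (i) and
$$
|\partial^\mu A(x)|\le C_\mu W(|x|),\qquad\forall\,\mu\in\N^d,
$$
such that $\Op^A(a)$ is unbounded on every $L^p$, $1\le p\le\infty$.
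\end{theorem}

Behind this result lies an exact formula (Theorem \ref{formula}). Decompose a multiplier into plane waves, $a(\xi)=\int k_\theta(\theta\cdot\xi)\,d\theta$. Then the top of the spectrum of $\re\Op^A(a)$, maximized over all fields, is $\int\sup_s\re k_\theta(s)\,d\theta$. Thus a suitable field allows each direction to be optimized independently of the others.

The paper is organized in the following way.

Section 2 collects the non-magnetic results that we use, and two estimates for the local gauges $e_\alpha^A$.

In Section 3 we transfer continuity from one regular field to another. We use the decomposition into cubes and the Fourier expansion of the phase from \cite{NPT}; for constant fields and compactly supported kernels compare \cite{Co}. The new point is that distant cubes are controlled through commutators with the coordinates, so that no pointwise bound on the kernel is needed.

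Section 4 describes the oscillating kernels which enter our counterexamples.

In Section 5 we average $\Lambda^A$ over Poisson superpositions of small vector potentials, and deduce the formula mentioned above.

Sections 6, 7 and 8 contain the proofs of the three theorems.

\section{The magnetic Hardy spaces}

We write $\widehat K(\xi):=\int e^{-iz\cdot\xi}K(z)dz$, and $\check a(w,z)$ for the inverse Fourier transform of $a(w,\xi)$ in $\xi$. The kernel of $\Op^A(a)$ is then $\Lambda^A(x,y)\,\check a(\frac{x+y}2,x-y)$. The operator norm on $L^p$ is denoted by $\|\cdot\|_{p\to p}$, and $p_*:=\min(p,1)$.

The following properties are standard; see \cite{G} and \cite[2.4.7, 4.2.2]{Tr}.
\begin{description}
\item[(X1)] $X^p$ is complete and continuously embedded in $\Sc'(\RR)$, and $\|\cdot\|_{X^p}^{p_*}$ is subadditive.
\item[(X2)] There is $k_0=k_0(p,d)\in\N$ such that $\|\varphi f\|_{X^p}\le C\max_{|\mu|\le k_0}\|\partial^\mu\varphi\|_\infty\|f\|_{X^p}$ for all $\varphi\in BC^\infty(\RR)$.
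\item[(X3)] $X^p_0=X^p$, with equivalent quasi-norms.
\end{description}

\begin{proposition}\label{classical}
Assume (iii), $0<p\le\infty$ and $m\le m_p$. Then $\Op^0(a)$ is bounded on $X^p$ for every $a\in S^m_{\rho,\delta}$.
\end{proposition}

For $p<\infty$ and the Kohn--Nirenberg quantization, this is proved in \cite{PS} and \cite{Mi} when $\rho<1$, and in \cite[6.2.2]{Tr} when $\rho=1$. Under (iii) the two quantizations produce the same class of operators \cite[Theorem 18.5.10]{H}. The case $p=\infty$ follows from the duality between $h^1$ and $bmo$ \cite{G}.

\begin{definition}
An operator is called {\rm tempered} if both it and its transpose map $\Sc(\RR)$ continuously into itself. It is then extended to $\Sc'(\RR)$ by duality.
\end{definition}

\begin{remark}\label{temp}
Under (i) and (iii), $\Op^A(a)$ is tempered for every $a\in S^m_{\rho,\delta}$ (cf.\ \cite{MP,IMP}). To see this, differentiate (\ref{op}) in $x$, and integrate by parts with $\la\xi\ra^{-2}(1-\Delta_y)$ until the integral in $\xi$ converges. This produces factors of fixed polynomial growth in $(x,y)$. Integrations by parts with $\la x-y\ra^{-2}(1-\Delta_\xi)$ and the decay of $u$ absorb these factors, as well as any power of $\la x\ra$. The transpose is $\Op^{-A}(a(x,-\xi))$, which has the same form.
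\end{remark}

\begin{remark}
If $\varphi\in C^\infty_{\rm pol}(\RR)$ is real, then $e_\alpha^{A+d\varphi}=e^{i\varphi-i\varphi(\alpha)}e^A_\alpha$. Hence multiplication by $e^{i\varphi}$ is an isometry of $X^p_A$ onto $X^p_{A+d\varphi}$. It intertwines $\Op^A(a)$ and $\Op^{A+d\varphi}(a)$.
\end{remark}

The next lemma is a form of the flux estimates used in \cite{CHP,NPT}. We set $Q:=[-\pi,\pi]^d$.

\begin{lemma}\label{flux}
Assume (ii), and let $w^A_{\alpha\beta}(x,y):=\overline{e^A_\alpha(x)}\,\Lambda^A(x,y)\,e^A_\beta(y)$. For every $\mu\in\N^{2d}$ there is $C_\mu$ such that
$$
|\partial^\mu w^A_{\alpha\beta}(x,y)|\le C_\mu\la\alpha-\beta\ra^{|\mu|},\qquad\alpha,\beta\in\Z^d,\quad x\in\alpha+Q,\quad y\in\beta+Q .
$$
\end{lemma}

\begin{proof}
We have $w^A_{\alpha\beta}=\Lambda^A(\alpha,x)\Lambda^A(x,y)\Lambda^A(y,\beta)$. By Stokes' theorem, this equals $\Lambda^A(\alpha,\beta)e^{-i\Phi}$, where $\Phi$ is the flux of $B$ through the surface
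$$
\gamma(s,t):=(1-s)\big(\alpha+t(x-\alpha)\big)+s\big(\beta+t(y-\beta)\big),\qquad0\le s,t\le1 .
$$
Up to orientation, $\Phi=\iint B_{\gamma(s,t)}(\partial_s\gamma,\partial_t\gamma)\,ds\,dt$. Here $|\partial_t\gamma|\le C$ and $|\partial_s\gamma|\le C\la\alpha-\beta\ra$. Moreover $\gamma$, $\partial_s\gamma$ and $\partial_t\gamma$ are affine in $(x,y)$, with bounded linear parts. So every derivative of $\Phi$ is $O(\la\alpha-\beta\ra)$, and the chain rule gives the result.
\end{proof}

\begin{lemma}\label{insert}
Assume (ii). If $h\in X^p$ is supported in $\beta+(-1,1)^d$, then $\|e^A_\beta h\|_{X^p_A}\le C\|h\|_{X^p}$, with $C$ independent of $\beta\in\Z^d$.
\end{lemma}

\begin{proof}
The distribution $\chi_\alpha\overline{e^A_\alpha}e^A_\beta h$ vanishes unless $|\alpha-\beta|_\infty\le1$. In that case it is the product of $h$ with $\chi_\alpha(x)w^A_{\alpha\beta}(x,x)$. We conclude by Lemma \ref{flux} and (X2).
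\end{proof}

\section{The transference principle}

For a given $p\in(0,\infty]$ we fix integers $M$ and $N$ such that
\begin{equation}\label{MN}
M>2k_0+2d/p_*,\qquad N>M+d/p_* .
\end{equation}

\begin{proposition}\label{transfer}
Let $A$ and $A'$ satisfy (ii). Let $g\in C^\infty(\RR)$ satisfy $|\partial^\mu g(z)|\le C_\mu\la z\ra^{-N}$ for all $\mu$. Let $T$ and $S$ be tempered operators whose kernels are related by
$$
K_S(x,y)=g(x-y)\,\Lambda^{A-A'}(x,y)\,K_T(x,y).
$$
If $T$ is bounded on $X^p_{A'}$, with norm $\|T\|$, then $S$ is bounded on $X^p_A$, with norm at most $C\|T\|$. The constant $C$ does not depend on $T$.
\end{proposition}

\begin{proof}
1. Let $f\in X^p_A$ and $f_\beta:=\chi_\beta\overline{e^A_\beta}f$. Then $f=\sum_\beta e^A_\beta f_\beta$ in $\Sc'(\RR)$, so that
\begin{equation}\label{blocks}
\chi_\alpha\overline{e^A_\alpha}\,Sf=\sum_\beta S_{\alpha\beta}f_\beta,\qquad S_{\alpha\beta}:=\chi_\alpha\overline{e^A_\alpha}\,S\,e^A_\beta .
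\end{equation}
Since $e^A_\alpha=e^{A'}_\alpha e^{A-A'}_\alpha$, the kernel of $S_{\alpha\beta}$ is
$$
g(x-y)\,w^{A-A'}_{\alpha\beta}(x,y)\cdot\chi_\alpha(x)\overline{e^{A'}_\alpha(x)}\,K_T(x,y)\,e^{A'}_\beta(y).
$$

2. Choose $\widetilde\chi\in C_0^\infty((-2,2)^d)$ equal to $1$ on $[-1,1]^d$. On $(\alpha+Q)\times(\beta+Q)$ we expand
$$
\widetilde\chi(x-\alpha)\widetilde\chi(y-\beta)\,g(x-y)\,w^{A-A'}_{\alpha\beta}(x,y)=\sum_{k,l\in\Z^d}c^{\alpha\beta}_{kl}\,e^{ik\cdot x}e^{il\cdot y}.
$$
The coefficients decrease rapidly in $(k,l)$. By Lemma \ref{flux} and the assumption on $g$, the derivatives of order $\le M$ of the left side are $O(\la\alpha-\beta\ra^{M-N})$. Therefore
\begin{equation}\label{coef}
|c^{\alpha\beta}_{kl}|\le C\la\alpha-\beta\ra^{M-N}(1+|k|+|l|)^{-M}.
\end{equation}
For every $h\in C_0^\infty(\beta+(-1,1)^d)$ we obtain, in the sense of distributions,
\begin{equation}\label{series}
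S_{\alpha\beta}h=\sum_{k,l}c^{\alpha\beta}_{kl}\,e^{ik\cdot x}\,\chi_\alpha\overline{e^{A'}_\alpha}\;T\big(e^{A'}_\beta\,e^{il\cdot y}h\big).
\end{equation}
Let $s\in\N$ be arbitrary. Since $T$ is tempered, the pairing of the general term with a fixed test function is bounded by $|c^{\alpha\beta}_{kl}|\,\|h\|_{H^{-s}}$ times a polynomial in $(k,l)$. So (\ref{series}) extends, by regularization, to all distributions $h$ with compact support in $\beta+(-1,1)^d$.

3. We take $h=f_\beta$. By (X2), (\ref{space}) and Lemma \ref{insert}, the $X^p$ quasi-norm of the general term of (\ref{series}) is at most
$$
C\,|c^{\alpha\beta}_{kl}|\,\la k\ra^{k_0}\la l\ra^{k_0}\,\|T\|\,\|f_\beta\|_{X^p}.
$$
We raise this to the power $p_*$ and sum over $k,l,\beta$. Using (X1), (\ref{blocks}), (\ref{coef}) and the first inequality in (\ref{MN}), we get
$$
\|\chi_\alpha\overline{e^A_\alpha}\,Sf\|_{X^p}^{p_*}\le C\|T\|^{p_*}\sum_\beta\la\alpha-\beta\ra^{-(N-M)p_*}\|f_\beta\|_{X^p}^{p_*}.
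$$
As $(N-M)p_*>d$, the right side is a convolution with a summable sequence. Young's inequality in $\ell^{p/p_*}(\Z^d)$ ends the proof.
\end{proof}

\begin{corollary}\label{symb}
Let $A$ and $A'$ satisfy (ii), assume (iii), and let $a\in S^m_{\rho,\delta}$. If $\Op^{A'}\big((1-\Delta_\xi)^Na\big)$ is bounded on $X^p_{A'}$, then $\Op^A(a)$ is bounded on $X^p_A$.
\end{corollary}

\begin{proof}
Replacing $a$ by $(1-\Delta_\xi)^Na$ multiplies the kernel by $\la x-y\ra^{2N}$. So Proposition \ref{transfer} applies with $g(z)=\la z\ra^{-2N}$.
\end{proof}

\section{Oscillating kernels}

Let $\phi$ be real and smooth near $z_0\in\RR$, with $\nabla\phi(z_0)\ne0$ and $\det\nabla^2\phi(z_0)\ne0$. Let $\kappa\in C_0^\infty(\RR)$ be nonnegative, not identically zero, and supported in a sufficiently small ball around $z_0$. We set
\begin{equation}\label{chirp}
K_\lambda(z):=\lambda^{d/2}\kappa(z)e^{i\lambda\phi(z)},\qquad\lambda\ge1 .
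\end{equation}
For $0\le\rho<1$, $m\in\R$ and $j\in\N$, let
\begin{equation}\label{aj}
\lambda_j:=2^{j(1-\rho)},\qquad a_j(\xi):=2^{jm}\,\widehat{K_{\lambda_j}}(2^{-j\rho}\xi).
\end{equation}
Examples of this kind are classical. We give the proof of the two properties that we need.

\begin{lemma}\label{osc}
(a) For every $\mu\in\N^d$ one has $\sum_j|\partial^\mu a_j(\xi)|\le C_\mu\la\xi\ra^{m-\rho|\mu|}$.

(b) For $1<p<\infty$ and large $\lambda$, one has $\|\Op^0(\widehat{K_\lambda})\|_{p\to p}\ge c\,\lambda^{d|1/p-1/2|}$, with $c>0$.
\end{lemma}

\begin{proof}
(a) Set $\kappa_\mu(z):=z^\mu\kappa(z)$. Then
$$
|\partial^\mu\widehat{K_\lambda}(\xi)|^2\le\lambda^d\int\Big|\int\kappa_\mu(z+h)\kappa_\mu(z)e^{i\lambda(\phi(z+h)-\phi(z))}dz\Big|\,dh .
$$
On the support of the integrand, the gradient in $z$ of $\phi(z+h)-\phi(z)$ has length at least $c|h|$, and all its derivatives are $O(|h|)$. Integration by parts bounds the inner integral by $C(1+\lambda|h|)^{-d-1}$. Hence $|\partial^\mu\widehat{K_\lambda}|\le C_\mu$.

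Next, there is $C_0$ such that $|\lambda\nabla\phi-\xi|\ge c(\lambda+|\xi|)$ on ${\rm supp}\,\kappa$ whenever $|\xi|\notin[\lambda/C_0,C_0\lambda]$. For these $\xi$ and every $n$, integration by parts gives $|\partial^\mu\widehat{K_\lambda}(\xi)|\le C_{\mu n}(\lambda+|\xi|)^{-n}$.

For a given $\xi$, only a bounded number of indices satisfy $2^j/C_0\le|\xi|\le C_02^j$. Each of them contributes at most $C\la\xi\ra^{m-\rho|\mu|}$. Every other index contributes at most $C2^{jm}(2^j+|\xi|)^{-(1-\rho)n}$, because $\lambda_j+2^{-j\rho}|\xi|\ge(2^j+|\xi|)^{1-\rho}$. It remains to take $n$ large.

(b) By duality we may assume $p\le2$. Let $f$ be the characteristic function of the ball $B(0;c_1/\lambda)$, with $c_1$ small. The phase in the integral defining $K_\lambda*f(x)$ varies by less than $1$. So for large $\lambda$ we have $|K_\lambda*f|\ge c\lambda^{-d/2}$ on a fixed ball where $\kappa$ is positive. On the other hand $\|f\|_p=C\lambda^{-d/p}$.
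\end{proof}

\section{The averages of magnetic phases}

\begin{definition}
We denote by $\Cc$ the weak$^*$ closed convex hull, in $L^\infty(\R^{2d})$, of the functions $\Lambda^A$ with $A\in C^\infty_0(\RR;\RR)$.
\end{definition}

By the Hahn--Banach theorem, a bounded function $F$ belongs to $\Cc$ if and only if
\begin{equation}\label{HB}
\re\iint F\,U\le\sup_{A\in C_0^\infty}\re\iint\Lambda^A\,U,\qquad\forall\,U\in L^1(\R^{2d}).
\end{equation}

\begin{lemma}\label{stable}
The set $\Cc$ is stable under products, complex conjugation and almost everywhere limits of sequences. It contains the expectation of $\Lambda^A$ whenever $A$ is a jointly measurable random potential with smooth realizations.
\end{lemma}

\begin{proof}
We have $\Lambda^A\Lambda^{A'}=\Lambda^{A+A'}$ and $\overline{\Lambda^A}=\Lambda^{-A}$, and multiplication is separately weak$^*$ continuous. All the elements of $\Cc$ have modulus at most $1$, so limits are handled by dominated convergence. By cutting off $A$ outside larger and larger balls, we see that $\Lambda^A\in\Cc$ for every smooth $A$. The last assertion follows from (\ref{HB}) and Fubini's theorem.
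\end{proof}

A constant potential has the phase $e^{iS(x-y)}$ with $S$ linear. The main point of this section is that linearity along each line through the origin is already enough for such a function to belong to $\Cc$. We use a dense random cloud of small obstacles, a device familiar from the homogenization of boundary problems \cite{RT}. Here the circulation across one obstacle is the sum of two parts with opposite means. One is a multiple of $2\pi$, which the phase does not see. The other is small, and it accumulates along the segment.

\begin{proposition}\label{dense}
Let $S:\RR\to\R$ be a Borel function such that $S(tz)=tS(z)$ for all $t\in\R$ and $z\in\RR$. Then $(x,y)\mapsto e^{iS(x-y)}$ belongs to $\Cc$.
\end{proposition}

\begin{proof}
We write $x=(x',x_d)$ and $z=x-y$.

1. We first construct one obstacle. Let $\zeta\in C_0^\infty(\R)$ and $g\in\Sc(\R)$ be real, with $\widehat g=0$ near the origin. Define $\omega$ on $\R^2$ by
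$$
\widehat\omega(\xi_1,\xi_2):=\widehat g(\xi_1)\,\zeta(-\xi_2/\xi_1).
$$
On the support of $\widehat\omega$ we have $|\xi_1|\ge c$ and $|\xi_2|\le C|\xi_1|$. Therefore $\omega$ is a Schwartz function, and it is real. The Fourier transform of $u\mapsto\int\omega(u+vt,t)dt$ is $\widehat\omega(\xi_1,-v\xi_1)$. Hence
\begin{equation}\label{xray}
\int_\R\omega(u+vt,t)\,dt=\zeta(v)\,g(u),\qquad u,v\in\R .
\end{equation}

2. Fix $\eta\in\R^{d-1}$ and $b>0$, and set $Px:=(\eta\cdot x',x_d)\in\R^2$. For $0<\epsilon\le1$, let $(w_n)$ be a Poisson process of intensity $b/\epsilon$ in the disc $\{|w|<R\}\subset\R^2$. Consider the random smooth potential
$$
A(x):=\frac1\epsilon\sum_n\omega\Big(\frac{Px-w_n}{\epsilon}\Big)\,dx_d .
$$
Suppose that $z_d>0$, and put $v:=\eta\cdot z'/z_d$. We parametrize $w\in\R^2$ by
$$
\frac{Py-w}{\epsilon}=\Big(u+\frac{v\tau}{\epsilon},\frac\tau\epsilon\Big),\qquad dw=\epsilon\,du\,d\tau .
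$$
The obstacle centered at $w$ has, along the segment from $y$ to $x$, the circulation
$$
h_\epsilon(u,\tau):=\int_{\tau/\epsilon}^{(\tau+z_d)/\epsilon}\omega(u+vt,t)\,dt .
$$
For fixed $x$ and $y$ it satisfies, uniformly in $\epsilon$,
\begin{equation}\label{dom}
|h_\epsilon(u,\tau)|\le C\la u\ra^{-2}\big(1+{\rm dist}(\tau,[-z_d,0])\big)^{-2}.
\end{equation}
By Campbell's formula \cite[Section 3.2]{Ki}, the expectation of $\Lambda^A(x,y)$ equals
$$
\exp\Big(\frac b\epsilon\int_{|w|<R}(e^{ih_\epsilon}-1)\,dw\Big)\ \underset{R\to\infty}{\longrightarrow}\ \exp\Big(b\iint_{\R^2}(e^{ih_\epsilon(u,\tau)}-1)\,du\,d\tau\Big).
$$
Now let $\epsilon\to0$. By (\ref{xray}), $h_\epsilon(u,\tau)$ tends to $\zeta(v)g(u)$ if $-z_d<\tau<0$, and to $0$ if $\tau\notin[-z_d,0]$. By (\ref{dom}), the last exponential tends to
$$
\exp\Big(b\,z_d\int_\R(e^{i\zeta(v)g(u)}-1)\,du\Big).
$$
Finally we let $\zeta$ increase to the characteristic function of a bounded open interval $I$. Lemma \ref{stable} shows that $\Cc$ contains a function $F$ such that $F(y,x)=\overline{F(x,y)}$ and
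\begin{equation}\label{levy}
F(x,y)=\exp\big(b\,z_d\,\Psi(g)\,\boldsymbol 1_I(v)\big)\ \ \text{for }z_d>0,\qquad\Psi(g):=\int_\R(e^{ig(u)}-1)\,du .
\end{equation}

3. We show that $2\pi i$ is a limit of values $\Psi(g)$. Let $G\in C_0^\infty(\R)$ and $\varphi\in\Sc(\R)$ be real, with $\widehat\varphi=1$ near the origin. Set $G_n:=G*\big(n^{-1}\varphi(\cdot/n)\big)$. The function $g:=G_n-G$ is allowed in step 1. We have $\int G_n=\int G$, while $\|G_n\|_\infty\to0$ and $\|G_n\|_2\to0$. Consequently
$$
\Psi(G_n-G)=\int(e^{-iG}-1)e^{iG_n}+\int(e^{iG_n}-1)\ \longrightarrow\ \int(e^{-iG}-1)+i\int G .
$$
When $G\ge0$ increases to $2\pi\boldsymbol 1_{(0,1)}$, the right side tends to $2\pi i$. We pass to the limit in (\ref{levy}), and use complex conjugation to change the sign of $b$. This gives
\begin{equation}\label{ridge}
\exp\big(ib\,z_d\,\boldsymbol 1_I(\eta\cdot z'/z_d)\big)\in\Cc,\qquad\forall\,b\in\R .
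\end{equation}
The expression in (\ref{ridge}) is the correct one for $z_d<0$ too, since it is conjugated when $z$ changes sign.

4. Let $\mathcal V$ be the set of real Borel functions $f$ on $\R^{d-1}$ such that $\exp(ib\,z_df(z'/z_d))\in\Cc$ for all $b\in\R$. By Lemma \ref{stable}, $\mathcal V$ is a vector space, closed under almost everywhere limits. By (\ref{ridge}) it contains the functions $t\mapsto\boldsymbol 1_I(\eta\cdot t)$. Hence it contains $\cos(\eta\cdot t)$ and $\sin(\eta\cdot t)$ for all $\eta$. It then contains, successively, the continuous periodic functions, the continuous functions with compact support, and all real Borel functions. Taking $f(t)=S(t,1)$ finishes the proof.
\end{proof}

Let $\Sigma:=\{\theta\in\RR\mid|\theta|=1,\ \theta_d>0\}$, with its surface measure. For $K\in L^1(\RR)$ and almost every $\theta\in\Sigma$, the function
\begin{equation}\label{ktheta}
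k_\theta(s):=\int_\R K(r\theta)\,|r|^{d-1}e^{-irs}\,dr
\end{equation}
is continuous and vanishes at infinity. One has $\widehat K(\xi)=\int_\Sigma k_\theta(\theta\cdot\xi)\,d\theta$. We put
$$
\Nn(K):=\int_\Sigma\sup_{s\in\R}|k_\theta(s)|\,d\theta\le\|K\|_1 .
$$
By $\Op^A(\widehat K)$ we mean the operator with kernel $\Lambda^A(x,y)K(x-y)$. We also fix a real $\psi\in C_0^\infty(\RR)$ with $\|\psi\|_2=1$, and set $\psi_L:=\psi(\cdot/L)$. For a symbol $a$ independent of $x$, we define
\begin{equation}\label{q}
q(a):=\sup\big\{L^{-d}\,|(\Op^A(a)\psi_L,\psi_L)|\ \big|\ A\in C_0^\infty(\RR;\RR),\ L\ge1\big\}.
\end{equation}

\begin{theorem}\label{formula}
For every $K\in L^1(\RR)$,
\begin{equation}\label{exact}
\sup_{A\in C_0^\infty}\ \sup_{\|f\|_2=1}\re\big(\Op^A(\widehat K)f,f\big)=\int_\Sigma\sup_{s\in\R}\re k_\theta(s)\,d\theta .
\end{equation}
Moreover,
\begin{equation}\label{twosided}
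\frac1\pi\,\Nn(K)\le q(\widehat K)\le\sup_{A\in C_0^\infty}\|\Op^A(\widehat K)\|_{2\to2}\le\Nn(K).
\end{equation}
\end{theorem}

\begin{proof}
The upper bounds come from the method of rotations \cite{CZ}. The circulation is additive along a line. Therefore
$$
[U_\theta(r)f](x):=\Lambda^A(x,x-r\theta)f(x-r\theta)
$$
defines a strongly continuous unitary group, $U_\theta(r)=e^{-irP_\theta}$. Polar coordinates give, in the weak sense,
$$
\Op^A(\widehat K)=\int_\Sigma\int_\R K(r\theta)|r|^{d-1}U_\theta(r)\,dr\,d\theta=\int_\Sigma k_\theta(P_\theta)\,d\theta .
$$
The spectral theorem yields the inequality $\le$ in (\ref{exact}), and the last inequality in (\ref{twosided}). The middle one is obvious.

Conversely, let $s:\Sigma\to\R$ be a Borel function. Define $S(r\theta):=-r\,s(\theta)$ for $r\in\R$ and $\theta\in\Sigma$, and $S:=0$ on $\{z_d=0\}$. By Proposition \ref{dense} and (\ref{HB}),
$$
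\sup_{A\in C^\infty_0}L^{-d}\,\re\big(\Op^A(\widehat K)\psi_L,\psi_L\big)\ge\re\int K(z)e^{iS(z)}\Big[\int\psi(y+z/L)\psi(y)\,dy\Big]dz .
$$
When $L\to\infty$, the right side tends to $\int_\Sigma\re k_\theta(s(\theta))\,d\theta$. We choose $s(\theta)$ so as to maximize $\re k_\theta$ over the first $n$ terms of an enumeration of $\mathbb Q$, and let $n\to\infty$. This proves (\ref{exact}).

The same argument, applied to $e^{it}K$, shows that
$$
q(\widehat K)\ge\int_\Sigma\sup_s\re\big(e^{it}k_\theta(s)\big)\,d\theta,\qquad\forall\,t\in\R .
$$
Let $c_\theta$ be a value of $k_\theta$ of maximal modulus. Since $k_\theta$ vanishes at infinity, the integrand is at least $\max(0,\re(e^{it}c_\theta))$. The mean of this quantity over $t\in[0,2\pi]$ is $|c_\theta|/\pi$, which gives the first inequality in (\ref{twosided}).
\end{proof}

\section{Proof of Theorem 1.1}

Several of the arguments below rely on the following consequence of the Banach--Steinhaus theorem. For test functions $u$ and $v$, the linear form $a\mapsto(\Op^A(a)u,v)$ is continuous on each symbol class. So on any Fr\'echet space continuously embedded in such a class, a supremum of moduli of these forms is a continuous seminorm as soon as it is everywhere finite. This applies to $\|\Op^A(a)\|_{p\to p}$ and to $q(a)$.

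\medskip
(a) If $a\in S^m_{\rho,\delta}$, then $(1-\Delta_\xi)^Na\in S^m_{\rho,\delta}$, also when $\rho=0$. Its Weyl quantization is bounded on $X^p=X^p_0$ by Proposition \ref{classical}. We conclude by Corollary \ref{symb} with $A'=0$.

\medskip
(b) We use Corollary \ref{symb} in the opposite direction, from the potential $A$ to the potential $0$. It shows that $\|\Op^0(a)\|_{p\to p}$ is finite on $S^m_{\rho,\delta}$, and hence bounded on bounded sets. If $\rho=1$, the multiplier $\la\xi\ra^m$ forces $m\le0=m_p$. If $\rho<1$, we take $\phi(z)=|z|^2$ and $z_0\ne0$ in Section 4. By Lemma \ref{osc} and dilation invariance, the sequence $(a_j)$ is bounded in $S^m_{\rho,\delta}$, and $\|\Op^0(a_j)\|_{p\to p}\ge c\,2^{j(m-m_p)}$ for large $j$. Thus $m\le m_p$. \qed

\medskip
Proposition \ref{transfer} also applies to magnetic Fourier integral operators, whose $L^2$ theory was developed in \cite{IP}. Let $\varphi(x,\xi)$ be real, smooth for $\xi\neq0$, and positively homogeneous of degree $1$ in $\xi$. Assume that
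\begin{equation}\label{phase}
|\partial_x^\mu\partial_\xi^\nu\varphi|\le C_{\mu\nu}|\xi|^{1-|\nu|},\qquad|\det(1+\nabla_x\nabla_\xi\varphi)|\ge c>0 .
\end{equation}
For $a\in S^m_{1,0}$ vanishing when $|\xi|\le1$, set
$$
[T^A_\varphi(a)u](x):=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi+i\varphi(x,\xi)}\,\Lambda^A(x,y)\,a(x,\xi)\,u(y)\,dy\,d\xi .
$$

\begin{corollary}\label{fio}
Assume (ii), $1<p<\infty$ and $m\le-(d-1)|1/p-1/2|$. Then $T^A_\varphi(a)$ is bounded on $L^p$.
\end{corollary}

\begin{proof}
For $A=0$ this is the theorem of Seeger, Sogge and Stein \cite{SSS}, in its global form \cite{RuS,IRS}. The operators $T^A_\varphi(a)$ are tempered, by the argument of Remark \ref{temp}. For the transpose one integrates by parts in $x$, using $|\xi+\nabla_x\varphi|\ge c|\xi|$, which follows from (\ref{phase}) and Euler's identity.

Multiplying the kernel by $x_j-y_j$ replaces $a$ by $i\partial_{\xi_j}a-(\partial_{\xi_j}\varphi)a$, which is an amplitude of the same kind. So the operator whose kernel is $\la x-y\ra^{2N}$ times that of $T^0_\varphi(a)$ is bounded on $L^p$. We apply Proposition \ref{transfer} with $A'=0$ and $g(z)=\la z\ra^{-2N}$.
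\end{proof}

\section{Proof of Theorem 1.2}

(a) Let $g\in C_0^\infty(\RR)$ be equal to $1$ near the origin. Since $\rho>0$, integration by parts in $\xi$ shows that $(1-g(z))\check a(w,z)$ is smooth, and that all its derivatives decrease rapidly in $z$, uniformly in $w$. Thus it equals $\check r$, where $r$ belongs to $S^{-n}_{1,0}$ for all $n$.

Let $A_1$ and $A_2$ satisfy (ii), and suppose that $\Op^{A_1}(a)$ is bounded on $X^p_{A_1}$. The kernel of $\Op^{A_2}(a-r)$ is that of $\Op^{A_1}(a)$ multiplied by $g(x-y)\Lambda^{A_2-A_1}(x,y)$. So $\Op^{A_2}(a-r)$ is bounded on $X^p_{A_2}$ by Proposition \ref{transfer}. The same holds for $\Op^{A_2}(r)$ by Theorem \ref{main}. We take $(A_1,A_2)=(0,A)$, and then $(A,0)$.

\medskip
(b) Since $\Op^A(a)^*=\Op^A(\overline a)$, we may assume $1<p\le2$. By gauge covariance we may also assume that
\begin{equation}\label{sym}
\Lambda^A(x,y)=e^{-i\sigma(x,y)},
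\end{equation}
where $\sigma$ is a nonzero antisymmetric bilinear form.

Suppose that the assertion is false. The symbols $a(\xi)\in S^m_{0,0}$ with $\|\Op^0(a)\|_{p\to p}<\infty$ form a Fr\'echet space, on which $\|\Op^A(a)\|_{p\to p}$ is then finite. So there are a constant $C_1$ and a continuous seminorm $\mathfrak s$ on $S^m_{0,0}$ such that, for these symbols,
\begin{equation}\label{false}
\|\Op^A(a)\|_{p\to p}\le C_1\|\Op^0(a)\|_{p\to p}+\mathfrak s(a).
\end{equation}
We shall take $a$ to be a product of two factors. The first one separates the two operator norms. The second one makes $\mathfrak s(a)$ negligible.

1. Let $R\ge2$ be an integer and $\vartheta:=2\pi/R$. Choose $v_1,v_2\in\RR$ with $\sigma(v_1,v_2)=\vartheta$, and write $z_n:=n_1v_1+n_2v_2$ for $n\in\Z^2$. Consider the measure
$$
\Theta:=\sum_{|n_1|,|n_2|<R}c_n\,\delta_{z_n},\qquad c_n:=e^{-i\vartheta n_1n_2}.
$$
Its total variation is at most $4R^2$. Summing the geometric progression in $n_2$, we find
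$$
|\widehat\Theta(\xi)|\le\sum_{|n_1|<R}\min\Big(2R,\frac{\pi}{{\rm dist}(\vartheta n_1+v_2\cdot\xi,\,2\pi\Z)}\Big)\le CR\log R .
$$
By the Riesz--Thorin theorem, with an absolute constant $C$,
\begin{equation}\label{upper}
\|\Op^0(\widehat\Theta)\|_{p\to p}\le CR^{2/p}\log R .
\end{equation}

2. Let $Q_\epsilon:=(-\epsilon,\epsilon)^d$, with $\epsilon\le1$ so small that $Q_{4\epsilon}$ contains no $z_n$ with $n\ne0$. In (\ref{chirp}) we take $\phi(z)=|z|^2$, $z_0\in Q_\epsilon\setminus\{0\}$, ${\rm supp}\,\kappa\subset Q_\epsilon$, and $\lambda$ a power of $2$. Let $H_\lambda$ be the positive multiple of $K_\lambda$ for which $\|\Op^0(\widehat{H_\lambda})\|_{p\to p}=1$, and set
$$
a:=\widehat\Theta\,\widehat{H_\lambda}.
$$
Then $\Op^0(a)$ also satisfies the bound (\ref{upper}). Lemma \ref{osc} with $\rho=0$ gives
\begin{equation}\label{small}
\mathfrak s(a)\le C_{R,\epsilon}\,\lambda^{m_p(0)-m}\underset{\lambda\to\infty}{\longrightarrow}0 .
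\end{equation}

3. There is a function $f_0$, supported in $Q_\epsilon$, such that $\|f_0\|_p=1$ and $\|H_\lambda*f_0\|_p\ge2^{-d-1}$. Indeed, decompose any $f\in L^p$ as $\sum f_i$, according to a tiling by translates of $Q_\epsilon$. At almost every point at most $2^d$ of the functions $H_\lambda*f_i$ are nonzero. Hence $\|H_\lambda*f\|_p^p\le2^{dp}\sum\|H_\lambda*f_i\|_p^p$, and the claim follows by translation invariance.

Let $f:=\sum_{0\le l<R}f_0(\cdot-lv_2)$, so that $\|f\|_p=R^{1/p}$. For $0\le n_1,n_2<R$ and $x\in Q_{2\epsilon}$, the choice of $\epsilon$ gives
$$
[\Op^A(a)f](z_n+x)=\sum_{0\le l<R}c_{(n_1,n_2-l)}\int H_\lambda(x-y)\,e^{-i\sigma(z_n+x,\,lv_2+y)}f_0(y)\,dy .
$$
We expand the exponential in monomials $x^\mu y^\nu$. The constant terms add up without cancellation, because
$$
c_{(n_1,n_2-l)}\,e^{-i\sigma(z_n,lv_2)}=e^{-i\vartheta n_1(n_2-l)}e^{-i\vartheta n_1l}=e^{-i\vartheta n_1n_2}.
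$$
For the other terms we use $\|x^\mu\,(H_\lambda*(y^\nu f_0))\|_{L^p(Q_{2\epsilon})}\le(2\epsilon)^{|\mu|+|\nu|}$. The exponential being entire, their sum has norm at most $C_R\,\epsilon$, uniformly in $\lambda$. We now fix $\epsilon=\epsilon(R)$ with $C_R\,\epsilon\le2^{-d-2}R$. Then $\Op^A(a)f$ has norm at least $2^{-d-2}R$ on each of the $R^2$ disjoint cubes $z_n+Q_{2\epsilon}$. Consequently
\begin{equation}\label{lower}
\|\Op^A(a)\|_{p\to p}\ge2^{-d-2}R^{1+1/p}.
\end{equation}

4. We insert (\ref{upper}), (\ref{small}) and (\ref{lower}) in (\ref{false}), and let $\lambda\to\infty$. We obtain $R^{1-1/p}\le C\log R$ for all $R\ge2$, with $C$ independent of $R$. This is impossible, since $p>1$. \qed

\section{Proof of Theorem 1.3}

(a) Since $|\Lambda^A|=1$, it is enough to apply Schur's test to the modulus of the kernel of $\Op^0(a)$.

Let $b(w,\xi)$ belong to a bounded subset of $BC^\infty(\R^{2d})$ and vanish for $|\xi|\ge C\lambda$, with $\lambda\ge1$. By Plancherel's theorem,
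$$
\sup_w\big\|\la z\ra^{d+1}\partial_w^\mu\check b(w,z)\big\|_{L^2(dz)}\le C_\mu\lambda^{d/2}.
$$
Fix $x\in\RR$. For $k\in\Z^d$, let $E_k:=k+[0,1]^d$ and $E_k':=x\pm\frac12E_k$, with either sign. The Sobolev embedding $W^{d,1}(E'_k)\subset L^\infty(E'_k)$ and the Cauchy--Schwarz inequality give
$$
\int_{E_k}|\check b(x\pm z/2,z)|\,dz\le C\sum_{|\mu|\le d}\int_{E'_k}\int_{E_k}|\partial_w^\mu\check b(w,z)|\,dz\,dw\le C\la k\ra^{-d-1}\lambda^{d/2}.
$$
So both Schur integrals of $|\check b(\frac{x+y}2,x-y)|$ are $O(\lambda^{d/2})$.

Now write $a=\sum_{j\ge0}a^{(j)}$, using a dyadic partition of unity in $\xi$. Since $\delta\le\rho$, the symbols
$$
b_j(w,\xi):=2^{-jm}a^{(j)}(2^{-j\rho}w,2^{j\rho}\xi)
$$
are of the type just considered, with $\lambda=2^{j(1-\rho)}$. The Schur integrals are invariant under this dilation. Those of the kernel of $\Op^0(a)$ are therefore at most $C\sum_j2^{j(m+d(1-\rho)/2)}$, which is finite.

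\medskip
(b) We begin with the choice of the symbol.

\begin{lemma}\label{infinite}
Let $0\le\rho\le1$ and $m=-d(1-\rho)/2$. There exists $a(\xi)\in S^m_{\rho,0}$ with $q(a)=\infty$.
\end{lemma}

\begin{proof}
For a Schwartz symbol $a=\widehat K$, put $\ell_a(\theta):=k_\theta(0)$, with the notation (\ref{ktheta}). This function depends linearly on $a$, and it is unchanged when $a$ is dilated. By (\ref{twosided}),
\begin{equation}\label{ell}
q(a)\ge\frac1\pi\int_\Sigma|\ell_a(\theta)|\,d\theta .
\end{equation}

Suppose first that $\rho<1$. In Section 4 we take $\phi(z):=|z'|^2/z_d^2$ and $z_0:=(1,0,\dots,0,1)$. Then $\nabla\phi(z_0)\neq0$ and $\det\nabla^2\phi(z_0)=-2^d$. The function $\phi$ is constant on lines through the origin, and $2^{jm}\lambda_j^{d/2}=1$. So the symbols (\ref{aj}) satisfy
$$
\ell_{a_j}(\theta)=e^{i\lambda_j\phi(\theta)}\int_\R\kappa(r\theta)|r|^{d-1}dr .
$$

Suppose now that $\rho=1$. Since $z_1^2/|z|^2$ is not a polynomial, its Fourier transform is not supported at the origin. Hence there is $b\in C_0^\infty(\RR\setminus\{0\})$ such that
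$$
\int_\Sigma\theta_1^2\,\ell_b(\theta)\,d\theta=\int_{\RR}\frac{z_1^2}{|z|^2}\,\check b(z)\,dz\ne0 .
$$
We set $a_j:=b(2^{-j}\cdot)$. The estimate in Lemma \ref{osc} (a) clearly holds for this sequence.

In both cases $|\ell_{a_j}|$ is independent of $j$ and has a positive integral. Also, the sums $\sum_{j=1}^J\pm a_j$, over all $J$ and all choices of signs, form a bounded set in $S^m_{\rho,0}$. By Khinchin's inequality and (\ref{ell}), the average of $q(\sum_{j=1}^J\pm a_j)$ over the signs is at least $c\sqrt J$. So $q$ is not a continuous seminorm on the Fr\'echet space of symbols in $S^m_{\rho,0}$ which are independent of $x$. By the observation at the beginning of Section 6, it takes the value $\infty$.
\end{proof}

Let $a$ be given by Lemma \ref{infinite}. There are $A_n\in C_0^\infty(\RR;\RR)$ and $L_n\ge1$ such that
$$
|(\Op^{A_n}(a)\psi_{L_n},\psi_{L_n})|\ge nL_n^d .
$$
We may assume $W(t)\le1+t$. Let $B(0;r_n)$ contain the supports of $A_n$ and $\psi_{L_n}$. Choose points $x_n$ such that the balls $B(x_n;r_n)$ are disjoint and escape to infinity, and such that $W(|x|)\ge\max_{|\mu|\le n}\|\partial^\mu A_n\|_\infty$ on the $n$-th ball. Then
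$$
A:=\sum_nA_n(\cdot-x_n)
$$
satisfies $|\partial^\mu A(x)|\le C_\mu W(|x|)$, and in particular (i).

Set $u_n:=\psi_{L_n}(\cdot-x_n)$. A segment joining two points of $B(x_n;r_n)$ stays in that ball, and $a$ does not depend on $x$. Therefore, for every $p\in[1,\infty]$,
$$
|(\Op^A(a)u_n,u_n)|=|(\Op^{A_n}(a)\psi_{L_n},\psi_{L_n})|\ge nL_n^d=\frac{n\,\|u_n\|_p\|u_n\|_{p'}}{\|\psi\|_p\|\psi\|_{p'}},
$$
where $p'$ is the conjugate exponent. So $\Op^A(a)$ is not bounded on $L^p$. \qed

\begin{remark}\label{bmo}
We can now explain why the ordinary space $BMO$ cannot be used in Theorem \ref{main}. Let $B$ be constant and nonzero, in the gauge (\ref{sym}). Let $a\in S^{m_\infty(\rho)}_{\rho,0}$ be the symbol of Lemma \ref{infinite}. Suppose that $T:=\Op^A(a)$ satisfies $\|Tf\|_{BMO}\le C\|f\|_\infty$ for $f\in C_0^\infty(\RR)$.

The operator $T$ commutes with the magnetic translations $f\mapsto e^{i\sigma(\gamma,\cdot)}f(\cdot-\gamma)$. So the same bound holds for $e^{i\sigma(\gamma,\cdot)}Tf$, for every $\gamma\in\RR$. When the linear form $\sigma(\gamma,\cdot)$ tends to infinity, the mean oscillation of this function on a fixed cube tends to the mean of $|Tf|$, by the Riemann--Lebesgue lemma. Shrinking the cube, we get $|Tf(0)|\le C\|f\|_\infty$. This says that $\check a$ is a finite measure, which contradicts $q(a)=\infty$.
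\end{remark}

\end{document}
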